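\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{atheo}{Theorem}
\renewcommand{\theatheo}{\Alph{atheo}}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\ho}{\hat{\Omega}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sublinear front speed enhancement by generic incompressible flows in three or higher dimensions}
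\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A periodic incompressible flow can speed up KPP fronts linearly in its amplitude only if it has a nonconstant $H^1_{loc}$ first integral. In dimension two, every nonzero flow of zero average has one. We prove that in every dimension $N\geq3$ a generic flow of class $C^r$ has none, provided that
\[
1\leq r<\tfrac12\big(1+\sqrt{2N-3}\,\big).
\]
This range contains the H\"older classes $C^{1,\delta}$ with $\delta\leq0.366$ when $N=3$, all of them when $N\geq6$, and any given finite smoothness when $N$ is large. No assumption is made on the streamlines of the flow which is perturbed. It follows that linear speed-up is exceptional and is never stable in these classes. On the torus it also follows that a generic steady flow is relaxation enhancing. The proof uses two random perturbations of a return map. The first prevents the streamlines from coming back too early, and the second destroys the gradient of the first integral along them.
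\end{abstract}

\noindent\textbf{AMS subject classifications.} 35K57, 35Q35, 37A25, 37C20, 37J40.

\medskip
\noindent\textbf{Keywords.} KPP front speed enhancement, first integrals, generic incompressible flows, relaxation enhancing flows, random perturbations.

\section{Introduction}

The purpose of this paper is to decide how a \emph{typical} strong incompressible flow acts on KPP fronts when the dimension is $N\geq3$. We consider the reaction-advection-diffusion problem
\begin{equation}\label{eqM}
\left\{
\begin{array}{ll}
u_t=\nabla\cdot(A(z)\nabla u)+Mq(z)\cdot\nabla u+f(z,u), & t\in\R,\ z\in\Omega,\vspace{3pt}\\
\nu\cdot A\nabla u=0 & \hbox{on }\R\times\partial\Omega,
\end{array}
\right.
\end{equation}
in a periodic domain, with a large amplitude $M$. The minimal speed of the fronts is $O(M)$, and the first integrals of $q$ determine whether this rate is attained. In the plane they can be described by means of the stream function. In higher dimensions regular and chaotic streamlines may be interlaced at all scales, and the first integrals are known only for special flows. We will not describe them flow by flow. We will show that, for most flows, there are none except the constants.

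\subsection{The periodic framework}\label{framework}

We use the setting of \cite{BH,BHNper,EK3}. The set $\Omega\subseteq\R^d\times\R^{N-d}$, $1\leq d\leq N$, is open, connected and of class $C^3$. It is invariant under the lattice $L_1\Z\times\cdots\times L_d\Z\times\{0\}^{N-d}$ and bounded in the last $N-d$ variables. We denote by $\nu$ its outward normal and by $\ho$ its quotient by the lattice, and we identify periodic functions with functions on $\ho$. By \emph{the case of the torus} we mean that $\Omega=\R^N$ and $\ho=\TT^N=\R^N/\Z^N$.

The advection is at least of class $C^1(\overline\Omega)$ and satisfies
\begin{equation}\label{cq}
q\hbox{ is periodic},\qquad \nabla\cdot q=0\hbox{ in }\Omega,\qquad q\cdot\nu=0\hbox{ on }\partial\Omega,\qquad \int_{\ho}q=0 .
\end{equation}
The matrix $A$ is symmetric, periodic, uniformly elliptic and of class $C^{2,\delta}(\overline\Omega)$ for some $\delta>0$. The reaction $f\in C^{1,\delta}(\overline\Omega\times[0,1])$ is periodic in $z$, is nonincreasing in $u$ on some interval $[1-\rho,1]$, and is of KPP type:
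\[
f(z,0)=f(z,1)=0,\qquad 0<f(z,u)\leq f_u(z,0)\,u\quad\hbox{for }0<u<1 .
\]

\begin{defin}[First integrals]
The space of first integrals of $q$ is
\[
\I(q)=\{w\in H^1(\ho):\ q\cdot\nabla w=0\hbox{ a.e.}\}.
\]
\end{defin}

This is a closed subspace of $H^1(\ho)$ which contains the constants. The flow $\Phi_t$ of $q$ preserves the Lebesgue measure, and $\frac{d}{dt}w\circ\Phi_t=(q\cdot\nabla w)\circ\Phi_t$ in $L^2$ for every $w\in H^1(\ho)$. Hence
\begin{equation}\label{invariance}
w\circ\Phi_t=w\ \hbox{ a.e.,}\qquad\hbox{for all }w\in\I(q)\hbox{ and }t\in\R .
\end{equation}

\subsection{A short review of the known results}

Let $e\in\R^d\times\{0\}^{N-d}$ be a unit vector and let $q\in C^{1,\delta}(\overline\Omega)$. A pulsating front in the direction $e$ is a solution $u=\phi(z\cdot e-ct,z)$ of (\ref{eqM}) whose profile is periodic in its second variable and joins $1$ to $0$. Such fronts exist exactly when $c\geq c^*_{\Omega,A,Mq,f}(e)$, see \cite{BH,BHNper}. After the bounds of Berestycki, Hamel and Nadirashvili \cite{BHNadvec}, the behavior of this minimal speed for large $M$ was identified as follows.

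\begin{atheo}[El Smaily and Kirsch \cite{EK1}, Zlato\v{s} \cite{Z}]\label{limit}
Under the above assumptions,
\begin{equation}\label{formula}
\lim_{M\to+\infty}\frac{c^*_{\Omega,A,Mq,f}(e)}{M}=\max\frac{\int_{\ho}(q\cdot e)\,w^2}{\int_{\ho}w^2},
\end{equation}
where the maximum is over the nonzero $w\in\I(q)$ with $\int_{\ho}\nabla w\cdot A\nabla w\leq\int_{\ho}f_u(\cdot,0)\,w^2$.
\end{atheo}

The speed-up is called \emph{linear} when this limit is positive. On the torus we shall use two further results. The effective diffusivity is $D_e(Mq)=1+\|\nabla\chi\|_2^2$, where $\chi$ is a periodic solution of $-\Delta\chi+Mq\cdot\nabla\chi=Mq\cdot e$.

\begin{atheo}[Ryzhik and Zlato\v{s} \cite{RZ}, Zlato\v{s} \cite{Z}]\label{RZ}
In the case of the torus, let $A=\Id$ and $f=f(u)$, and let $q\in C^{1,\delta}$ satisfy (\ref{cq}).
\begin{enumerate}
\item If $q\cdot\nabla\psi=q\cdot e$ has no solution $\psi\in H^1(\TT^N)$, then $c^*_{\Omega,A,Mq,f}(e)\to+\infty$ as $M\to+\infty$.
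\item $D_e(Mq)/M^2$ converges to $\sup\big\{(\int (q\cdot e)w)^2:\ w\in\I(q),\ \|\nabla w\|_2\leq1\big\}$.
\end{enumerate}
\end{atheo}

The field $q$ is \emph{relaxation enhancing} if, for each $\tau>0$, the solutions of $u_t+Mq\cdot\nabla u=\Delta u$ on $\TT^N$ satisfy $\|u(\tau)-\int u(0)\|_2\to0$ as $M\to+\infty$, uniformly for $\|u(0)\|_2\leq1$.

\begin{atheo}[Constantin, Kiselev, Ryzhik and Zlato\v{s} \cite{CKRZ}]\label{CKRZ}
A Lipschitz incompressible field on $\TT^N$ is relaxation enhancing if and only if $q\cdot\nabla$ has no nonconstant eigenfunction in $H^1(\TT^N;\mathbb{C})$.
\end{atheo}

\subsection{The question about a typical advection}

Shear flows give a linear speed-up \cite{B,Heinze}, while planar cellular flows give the rate $M^{1/4}$ \cite{NR}. For $N=2$, El Smaily and Kirsch \cite{EK1} characterized linear speed-up in terms of unbounded periodic streamlines. In \cite{EK3}, which is our starting point, they turned to $N\geq3$. They showed that first integrals are constant on ergodic components, and they used this to decide the positivity of (\ref{formula}) for flows made of ergodic cylinders. For the ABC flows, see \cite{MXYZ}. Examples of relaxation enhancing flows are constructed in \cite{CKRZ}, and a smooth non-ergodic flow whose first integrals are all constant appears in \cite{SW}. These examples leave open which behavior is the rule when $N\geq3$.

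Ergodicity would exclude nonconstant first integrals, and it is generic in weak topologies. This goes back to Oxtoby and Ulam \cite{OU} for homeomorphisms; see \cite{BZ} for time-dependent $BV$ fields. For volume-preserving $C^1$ diffeomorphisms, it was proved in \cite{ACW} in the case of positive entropy, and the recent preprint \cite{C1erg} removes this restriction. For $C^1$ incompressible flows, topological mixing is generic \cite{Bessa}. However, Theorem \ref{limit} concerns fields of class $C^{1,\delta}$, and $C^1$-generic statements say nothing about such fields. The $C^1$ norm is special because rescaling a perturbation into a small ball does not increase it. For $r>1$, a field of unit $C^r$ norm supported in a ball of radius $h$ has a derivative of size at most of order $h^{r-1}$. Its effect must then be accumulated along a long piece of streamline, whose recurrence is unknown.

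In the $C^r$ topology with $r>1$, the closest results that we know belong to the converse KAM theory of Herman and others, see \cite{Wang} and the references there. They destroy the invariant tori of a given \emph{integrable} system. For a generic statement one has to start from an \emph{arbitrary} flow, and the first integral to be destroyed need not even be continuous.

\section{Main results: generic absence of first integrals and sublinear speed-up ($N\geq3$)}

\begin{defin}[The space of flows]
For a real number $r\geq1$, let $\X^r$ be the closure in $C^r(\overline\Omega)$ of the set of fields $q\in C^r(\overline\Omega)\cap C^\infty(\Omega)$ which satisfy (\ref{cq}). Here $C^r=C^{k,\delta}$ if $r=k+\delta$ with $k$ an integer and $0<\delta<1$.
\end{defin}

This is a Banach space. In the case of the torus, mollification shows that it contains every field of class $C^{r'}$, $r'>r$, satisfying (\ref{cq}), and every such field of class $C^r$ when $r$ is an integer. We set
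\[
r_N=\frac{1+\sqrt{2N-3}}{2}.
\]
Thus $r_3=1.366\ldots$, $r_4=1.618\ldots$, $r_5=1.822\ldots$, $r_6=2$, and $r_N\to\infty$. \emph{All the statements of this section are proved in Section \ref{proofs}.}

\begin{thm}\label{main}
Let $N\geq3$ and $1\leq r<r_N$, and let $\Omega$ be as in Subsection \ref{framework}. Then
\[
\G^r=\{q\in\X^r:\ \hbox{every }w\in\I(q)\hbox{ is constant}\}
\]
is a dense $G_\delta$ subset of $\X^r$.
\end{thm}

The proof starts from the following lemma, which holds for all $N$ and $r$. It says that the first integrals of a generic flow survive under perturbation. A similar use of semicontinuity, for invariant sets, is made by Avila and Bochi \cite{AB}.

\begin{lem}\label{persistence}
There is a residual set of fields $q_*\in\X^r$ such that, for every $w\in\I(q_*)$,
\[
\dist_{H^1}(w,\I(q))\to0\qquad\hbox{as }q\to q_*\hbox{ in }\X^r.
\]
\end{lem}

\subsection{Destruction of almost affine invariant functions}

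Near a Lebesgue point of its gradient, a first integral is almost affine. By Lemma \ref{persistence}, the return maps of \emph{all} nearby flows to a small transversal then have almost affine invariant functions. The heart of the paper is to show that this is impossible.

Let $m=N-1$, let $Q=(0,1)^m$, and let $e_1,\dots,e_m$ be the standard basis of $\R^m$. A field $V\in C^\infty_c(Q;\R^m)$ is called \emph{admissible} if $\nabla\cdot V=0$, and $\exp V$ denotes its time-one map. A function $v\in H^1(Q)$ is called \emph{$\eps$-flat} if $\|\nabla v-e_m\|_{L^2(Q)}\leq\eps$.

\begin{proposition}\label{key}
Let $m\geq2$ and $r\geq1$ satisfy $2r(r-1)<m-1$. There exists $\eps=\eps(m,r)>0$ with the following property. Let $R$ be any measure preserving $C^1$ diffeomorphism between two open subsets of $Q$ of full measure. Then there are admissible fields $V,V'$, with arbitrarily small $C^r$ norms, such that no $\eps$-flat function is a.e.\ invariant under
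\[
F=(\exp V')\circ R\circ(\exp V).
\]
\end{proposition}

No bound on the derivative of $R$ is assumed, and the proof never compares the orbits of $F$ with those of $R$. Both fields are random. The field $V$ contains all the scales between $1$ and a small length $\ell$. If flat invariant functions always exist, it forces most orbits to remain $h$-separated during $T$ iterations, where $h\approx\ell^r$ and $T\approx\ell^{-(m-1)}$. The field $V'$ lives at the scale $h$. Along a separated orbit it gives about $T$ independent kicks of size $h^{r-1}$ to the derivative of $F$. These kicks are incompatible with a flat invariant function as soon as $Th^{2(r-1)}$ is large, which is the condition $2r(r-1)<m-1$.

\subsection{The KPP speed in a large generic advection}

\begin{thm}\label{fronts}
Let $N\geq3$, $1<r<r_N$ and $q\in\G^r$.
\begin{enumerate}
\item For every direction $e$, and all $A$ and $f$ as in Subsection \ref{framework},
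\[
\lim_{M\to+\infty}\frac{c^*_{\Omega,A,Mq,f}(e)}{M}=0 .
\]
\item In the case of the torus, with $A=\Id$ and $f=f(u)$, we nevertheless have $c^*_{\Omega,A,Mq,f}(e)\to+\infty$ for every direction $e$ which is parallel to a vector of $\Z^N$.
\end{enumerate}
\end{thm}

Hence the flows which give a linear speed-up for at least one choice of $(e,A,f)$ form a meager subset of $\X^r$. In particular, the linear speed-up produced by a smooth shear flow, or by the flows of \cite{EK3}, is lost after a suitable perturbation of arbitrarily small $C^r$ norm.

The same generic flows mix efficiently.

\begin{thm}\label{mixing}
In the case of the torus, let $N\geq3$, $1<r<r_N$ and $q\in\G^r$. Then $q$ is relaxation enhancing, and $D_e(Mq)=o(M^2)$ for every direction $e$.
\end{thm}

\subsection{A comparison with planar flows and with very smooth flows}

\begin{rem}
Theorem \ref{main} is false for $N=2$, since the stream function is a first integral. Moreover, an unbounded periodic streamline is a regular level curve of the stream function. It therefore persists under $C^1$-small perturbations, so that the planar criterion of \cite{EK1} is an open condition.
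\end{rem}

\begin{rem}
We do not claim that $r_N$ is optimal, and for $N=3,4,5$ our result covers only part of the H\"older exponents $\delta\in(0,1)$. Some upper bound on $r$ is imposed by KAM theory. For large $r$, that theory provides open sets of volume-preserving systems with a Whitney smooth family of invariant tori of codimension one and of positive total volume, see \cite{Poschel,Yoccoz}. A Lipschitz function which is constant on each torus and on each gap between the tori is then a first integral. This remark is not used below.
\end{rem}

\section{Proofs}\label{proofs}

We prove Lemma \ref{persistence} and Proposition \ref{key}, and then Theorems \ref{main}, \ref{fronts} and \ref{mixing}. Two auxiliary lemmas, which involve no flow, are proved in the appendices.

We shall use the following elementary fact twice. An affine divergence-free field $a$ can be written as $a_i=\sum_k\partial_kB_{ik}$, where $B$ is an antisymmetric polynomial matrix depending linearly on $a$. Multiplying $B$ by a cutoff function gives a smooth, compactly supported, divergence-free field, which equals $a$ on any open set where the cutoff equals $1$. We also note that a compactly supported divergence-free field has zero average.

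\subsubsection*{Proof of Lemma \ref{persistence}}

For $v\in H^1(\ho)$, set $d_v(q)=\dist_{H^1}(v,\I(q))$. Let $q_n\to q$, and let $w_n\in\I(q_n)$ realize $d_v(q_n)$. The sequence $w_n$ is bounded, and each of its weak limit points belongs to $\I(q)$. Hence $d_v(q)\leq\liminf d_v(q_n)$, that is, $d_v$ is lower semicontinuous.

The continuity points of a bounded semicontinuous function on a Banach space form a residual set. Let $q_*$ be a continuity point of $d_v$ for all $v$ in a countable dense subset of $H^1(\ho)$. Since $|d_v-d_{v'}|\leq\|v-v'\|_{H^1}$, every $d_v$ is continuous at $q_*$. It remains to take $v=w$. \hfill$\Box$

\subsubsection*{Proof of Proposition \ref{key}}

Fix $\gamma\in(0,1)$, and then an integer $\Lambda\geq2$, such that
\begin{equation}\label{gamma}
(m-1)(1-\gamma)>2(r+2\gamma)(r-1+\gamma),\qquad \gamma(m-1)\log\Lambda\geq2m\log2+1 .
\end{equation}
For a large integer $K$, set
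\[
\ell=\Lambda^{-K},\quad T=\lfloor\ell^{-(m-1)(1-\gamma)}\rfloor,\quad \eta=\ell^{r+\gamma},\quad h=1/\lceil\ell^{-r-2\gamma}\rceil,\quad\sigma=h^{r-1+\gamma}.
\]
Then
\begin{equation}\label{scales}
h\leq\ell^\gamma\eta,\qquad\hbox{and}\qquad T\sigma^2\to\infty\ \hbox{ as }K\to\infty .
\end{equation}
In this proof, the constants $C,C_1$ and the quantities $o(1)$ (as $K\to\infty$) depend only on $m$ and $r$. The number $\eps\leq1$ is chosen at the end. The sets $c+hQ$, with $c\in h\Z^m\cap[0,1)^m$, are called the \emph{$h$-cubes}. We discard without comment null sets, together with their images under the measure preserving maps which we iterate.

\medskip
\noindent\textbf{Step 1. The first random field.}
Fix $\varphi\in C_c^\infty((-1,1)^m)$ with $\varphi\geq0$ and $\sum_{z\in\Z^m}\varphi(x-z)=1$. For $1\leq s\leq m-1$, let
\[
\psi_s(x)=\int_0^1\varphi(x-te_s)\,dt,\qquad \beta_s=(\partial_s\psi_s)\,e_m-(\partial_m\psi_s)\,e_s .
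\]
The field $\beta_s$ is divergence-free, it is supported in $[-2,2]^m$, and
\begin{equation}\label{vertical}
\beta_s(x)\cdot e_m=\varphi(x)-\varphi(x-e_s).
\end{equation}
To an index $j=(k,z,s)$, with $1\leq k\leq K$ and $z\in\Z^m$, we associate
\[
b_j(y)=\beta_s(\Lambda^ky-z),\qquad B_j=\Lambda^{-k}\big(z+(-3,3)^m\big).
\]
Each point lies in at most $CK$ of the cubes $B_j$. Let $J$ be the finite set of indices with $B_j\subseteq Q$. For $\omega\in\{-1,1\}^J$, set
\[
V_\omega=\eta\sum_{j\in J}\omega_jb_j,\qquad g_\omega=\exp V_\omega .
\]
The terms with a given $k$ have bounded overlap, so their sum has $C^r$ norm at most $C\eta\Lambda^{kr}$. Therefore
\begin{equation}\label{normV}
\|V_\omega\|_{C^0}\leq CK\eta,\qquad\|V_\omega\|_{C^r}\leq C\ell^\gamma .
\end{equation}
We take $\omega$ and $y\in Q$ independent and uniformly distributed.

\medskip
\noindent\textbf{Step 2. Early returns are rare.}
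Let $S$ be any invertible measure preserving transformation of $Q$, and let $F_\omega=S\circ g_\omega$. Assume that each $F_\omega$ has an $\eps$-flat invariant function $v_\omega$. Let $n=n(\omega,y)\geq1$ be the first time at which $F_\omega^n(y)$ lies in the same $h$-cube as $y$. We claim that
\begin{equation}\label{returns}
\PP(n\leq T)\leq C_1\eps+o(1).
\end{equation}
The argument is a finite-time version of Poincar\'e's obstruction to the persistence of a first integral, which asks the normal component of the perturbation to have zero sum along each closed orbit.

We apply the pointwise inequality for Sobolev functions \cite{Haj} to $\tilde v_\omega(y)=v_\omega(y)-y\cdot e_m$. It gives functions $U_\omega\geq0$ such that, for $y,y'$ outside a null set,
\begin{equation}\label{hajlasz}
|\tilde v_\omega(y)-\tilde v_\omega(y')|\leq|y-y'|\,\big(U_\omega(y)+U_\omega(y')\big),\qquad\|U_\omega\|_{L^2(Q)}\leq C\eps .
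\end{equation}

\emph{(a) Changing one sign.} Let $\omega^j$ be obtained from $\omega$ by changing the sign of $\omega_j$, so that $V_\omega-V_{\omega^j}=2\omega_j\eta b_j$. In unit time a trajectory of $V_\omega$ moves by at most $CK\eta\leq CK\ell^{1+\gamma}<\ell$. If it starts outside $B_j$, it does not meet the support of $b_j$. Thus $g_\omega=g_{\omega^j}$ outside $B_j$, and
\[
\Theta_j=g_{\omega^j}^{-1}\circ g_\omega
\]
is a measure preserving map which is the identity outside $B_j$ and sends $B_j$ onto itself.

By Gronwall's lemma, the trajectories of $V_\omega$ and $V_{\omega^j}$ issued from $y$ stay within $C\eta$ of each other. Along them, $b_j$ varies by at most $CK\eta/\ell\leq CK\ell^\gamma$. With (\ref{normV}), this gives $g_\omega(y)-g_{\omega^j}(y)=2\omega_j\eta b_j(y)+O(\eta K\ell^\gamma)$. Since $Dg_{\omega^j}^{-1}=\Id+O(\ell^\gamma)$, we obtain
\[
\Theta_j(y)-y=2\omega_j\eta\,b_j(y)+O(\eta K\ell^\gamma).
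\]
Now $F_\omega=F_{\omega^j}\circ\Theta_j$, so $v_{\omega^j}\circ F_\omega=v_{\omega^j}\circ\Theta_j$. By (\ref{hajlasz}),
\begin{equation}\label{onestep}
\big|v_{\omega^j}(F_\omega y)-v_{\omega^j}(y)-2\omega_j\eta\,b_j(y)\cdot e_m\big|\leq C\eta\,E_j(\omega,y),
\end{equation}
where
\[
E_j(\omega,y)=\one_{B_j}(y)\big(U_{\omega^j}(y)+U_{\omega^j}(\Theta_jy)+K\ell^\gamma\big).
\]
We collect these errors in the function
\[
E(\omega,y)=\frac1K\sum_{j\in J}E_j(\omega,y)+\frac1K\sum_{j\notin J}\one_{B_j}(y).
\]
As $\omega^j$ has the same law as $\omega$, we have $\E E_j=\E[\one_{B_j}(2U_\omega+K\ell^\gamma)]$. A point of $Q$ which lies in some $B_j$ with $j=(k,z,s)\notin J$ is within $C\Lambda^{-k}$ of $\partial Q$. Hence
\begin{equation}\label{meanE}
\E E\leq C\eps+CK\ell^\gamma+C/K=C\eps+o(1).
\end{equation}

\emph{(b) The end points.} Define the hitting times
\[
\tau_j^+(\omega,y)=\min\{i\geq1:F_\omega^{\,i-1}y\in B_j\},\qquad
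\tau_j^-(\omega,y)=\min\{i\geq1:F_\omega^{-i}y\in B_j\}.
\]
They do not change when $\omega$ is replaced by $\omega^j$. For $\tau_j^+$, this holds because $F_\omega=F_{\omega^j}$ outside $B_j$. For $\tau_j^-$, it holds because these two bijections then send $B_j$ onto the same set, and their inverses agree outside that set. Let
\[
\Xi^\pm(\omega,y)=\sum_{j\in J,\ \tau_j^\pm\leq T}\frac{1+U_{\omega^j}(y)}{\tau_j^\pm(\omega,y)} .
\]
In the expectation of the $j$th term we may replace $U_{\omega^j}$ by $U_\omega$. Also, each value of $\tau_j^\pm$ is taken by at most $CK$ indices $j$. Therefore
\begin{equation}\label{meanXi}
\E\,\Xi^\pm\leq CK(1+\log T)\,\E(1+U_\omega)\leq CK^2 .
\end{equation}

\emph{(c) Summing along a loop.} Suppose that $n\leq T$, and write $y_i=F_\omega^iy$. Let $j\in J$ be such that $B_j$ contains one of $y_0,\dots,y_{n-1}$. We sum (\ref{onestep}) over these points, and use (\ref{hajlasz}) together with $|y_n-y_0|\leq Ch$. This gives
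\[
\Big|\sum_{i<n}b_j(y_i)\cdot e_m\Big|\leq C\sum_{i<n}E_j(\omega,y_i)+C\frac h\eta\big(1+U_{\omega^j}(y_0)+U_{\omega^j}(y_n)\big).
\]
For such $j$ we have $\tau_j^+(\omega,y_0)\leq n$ and $\tau_j^-(\omega,y_n)\leq n$. For the other $j\in J$, the left side vanishes. For $j\notin J$, it is at most $C\sum_{i<n}\one_{B_j}(y_i)$.

On the other hand, by (\ref{vertical}) and Lemma \ref{entropy} of Appendix \ref{appA}, the sum of the left sides over all indices $j$ is at least $\Lambda^{-m}Kn$. We divide by $Kn$ and use (\ref{scales}). On the event $\{n\leq T\}$ we find
\begin{equation}\label{loop}
\Lambda^{-m}\leq\frac Cn\sum_{i<n}E(\omega,y_i)+\frac{C\ell^\gamma}{K}\big(\Xi^+(\omega,y_0)+\Xi^-(\omega,y_n)\big).
\end{equation}
The map $(\omega,y)\mapsto(\omega,F_\omega y)$ preserves $\PP$. By the maximal ergodic inequality and (\ref{meanE}), the first term on the right is at least $\Lambda^{-m}/2$ with probability at most $C\eps+o(1)$. The map $y\mapsto y_n$ is the first return map on each $h$-cube, so it also preserves the measure. By (\ref{meanXi}), the second term has expectation at most $CK\ell^\gamma=o(1)$. This proves (\ref{returns}).

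\medskip
\noindent\textbf{Step 3. The second random field.}
Fix a closed cube $Q_0\subset Q$ of measure $9/10$. Let $\mathbb G$ be the group of affine maps of $\R^m$ with determinant $1$. Its Lie algebra is the space of affine divergence-free fields, which we equip with a Euclidean norm. Fix a linear map $a\mapsto\tilde a$ from this space to the admissible fields, such that $\tilde a=a$ on a fixed neighborhood of $Q_0$. For small $a$, the map $\exp\tilde a$ coincides near $Q_0$ with the affine map $\exp a$.

Given a point $x\in\R^m$, each element of $\mathbb G$ can be written in a unique way as
\[
\theta[x,u,Z]:\ x'\mapsto u+Z^{-\top}(x'-x),\qquad u\in\R^m,\quad Z\in SL(m,\R),
\]
where $Z^{-\top}$ is the inverse transpose. Let $dZ$ be the Haar measure. The measure $du\,dZ$ on $\mathbb G$ does not depend on $x$, since a change of $x$ only translates $u$. With respect to this measure, consider the probability density
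\[
p(\theta)=\mathrm{const}\cdot e^{-|\log\theta|^2/\sigma^2}\quad\hbox{if }|\log\theta|<2K\sigma,\qquad p(\theta)=0\quad\hbox{otherwise}.
\]
Since $K\sigma\to0$, it is supported in a small neighborhood of the identity, where $\log$ is a smooth chart.

To the $h$-cubes $c+hQ$ we attach independent variables $\theta_c$ of density $p$, independent of $(\omega,y)$. We set
\[
W_\theta(x)=h\,\widetilde{(\log\theta_c)}\Big(\frac{x-c}{h}\Big)\quad\hbox{for }x\in c+hQ,\qquad G_\theta=\exp W_\theta .
\]
This field is admissible, and $\|W_\theta\|_{C^r}\leq CK\sigma h^{1-r}=CKh^\gamma=o(1)$. Moreover,
\begin{equation}\label{tail}
\PP\big(|\log\theta_c|>K\sigma\hbox{ for some }c\big)\leq Ch^{-m}e^{-K^2/2}=o(1).
\end{equation}
We consider the maps
\[
F_{\omega,\theta}=G_\theta^{-1}\circ R\circ g_\omega .
\]
They have the form required in the proposition, with $V=V_\omega$ and $V'=-W_\theta$. It is thus enough to reach a contradiction, for every large $K$, from the assumption that each $F_{\omega,\theta}$ has an $\eps$-flat invariant function $v_{\omega,\theta}$.

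\medskip
\noindent\textbf{Step 4. Conditioning on an orbit.}
Write $F=F_{\omega,\theta}$, and follow the backward orbit $x_i=F^{-i}y$. In $F^{-1}=g_\omega^{-1}\circ R^{-1}\circ G_\theta$, the map $G_\theta$ acts first. Call an index $0\leq i<T$ \emph{free} if $x_i\in c+hQ_0$ for some $c$, and no other $x_{i'}$ with $0\leq i'<T$ lies in $c+hQ$.

For each fixed $\theta$, Step 2 applies with $S=G_\theta^{-1}\circ R$. The forward and backward return times to the $h$-cubes have the same law, because the first return map is a measure preserving bijection. So a given index fails to be free with probability at most $\frac1{10}+2C_1\eps+o(1)$. If $C_1\eps\leq1/20$ and $K$ is large, this is at most $1/4$. By Markov's inequality,
\begin{equation}\label{free}
\PP(\hbox{at least }T/2\hbox{ indices are free})\geq1/2 .
\end{equation}

We now freeze the orbit and vary the derivative along it, as in Franks' lemma \cite{Franks} and in the probabilistic method of Kaloshin and Hunt \cite{KH}. Fix a set $I\subseteq\{0,\dots,T-1\}$ and distinct $h$-cubes $c_i+hQ$, $i\in I$. Let $\mathcal A$ be the event that $I$ is the set of free indices and that $x_i\in c_i+hQ$ for $i\in I$. These finitely many events form a partition. Fix also $\omega$, $y$, and the variables $\theta_c$ of all the other cubes. On $\mathcal A$, write
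\[
\hat x_i=(x_i-c_i)/h,\qquad\theta_{c_i}=\theta[\hat x_i,u_i,Z_i]\qquad(i\in I).
\]
Then $G_\theta(x_i)=c_i+hu_i$ and $DG_\theta(x_i)^{-\top}=Z_i$.

The variable $\theta_{c_i}$ is used only at time $i$. Hence each $x_i$ is a function of the $u_{i'}$ with $i'<i$, and $\mathcal A$ is a condition on $u=(u_i)_{i\in I}$ alone. We change variables in one $\theta_{c_i}$ at a time, from the last index to the first. The law of $(u,Z)$, restricted to $\mathcal A$, is then
\[
\one_{\mathcal A}(u)\prod_{i\in I}p\big(\theta[\hat x_i,u_i,Z_i]\big)\,du_i\,dZ_i .
\]
So, conditionally on $u$, the matrices $Z_i$ are \emph{independent}. The density $\pi_i$ of $Z_i$ is proportional to $Z\mapsto p(\theta[\hat x_i,u_i,Z])$.

Let $\Gamma$ be the event that $|\log\theta_{c_i}|\leq K\sigma$ for all $i\in I$. Let $H$ be a traceless matrix with $|H|\leq1/T$. Replacing $Z_i$ by $Z_ie^{\pm H}$ replaces $\theta_{c_i}$ by $\theta_{c_i}\circ\exp(\pm a)$, where $a(x)=-H^\top(x-\hat x_i)$. We have $|a|\leq C/T=o(\sigma)$. On $\Gamma$, both new elements therefore satisfy $|\log\theta|<2K\sigma$. The function $|\log\theta|^2$ is smooth near the identity, so its second difference in the direction $a$ is $O(|a|^2)$. Thus, on $\Gamma$,
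\begin{equation}\label{convex}
\pi_i(Z_ie^H)\,\pi_i(Z_ie^{-H})\geq e^{-C/(T\sigma)^2}\,\pi_i(Z_i)^2 .
\end{equation}

\medskip
\noindent\textbf{Step 5. Conclusion.}
Equip $(\R^m)^T$ with the norm $\|\xi\|^2=\frac1T\sum_{i<T}|\xi_i|^2$, and let $\be=(e_m,\dots,e_m)$. Let $\Sol$ be the $m$-dimensional space of solutions of
\[
\xi_{i+1}=\big(D(F^{-1})(x_i)\big)^{-\top}\xi_i .
\]
Fix $(\omega,\theta)$. By the chain rule, the sequence $(\nabla v_{\omega,\theta}(x_i))_{i<T}$ belongs to $\Sol$ for a.e.\ $y$. Each $x_i$ is uniformly distributed in $Q$, so $\int_Q\dist(\be,\Sol)^2dy\leq\eps^2$. It follows that
\begin{equation}\label{upper}
\E\dist(\be,\Sol)^2\leq\eps^2 .
\end{equation}
Neither (\ref{free}) nor (\ref{upper}) requires $v_{\omega,\theta}$ to depend measurably on $\theta$.

Under the conditioning of Step 4, the equation defining $\Sol$ reads $\xi_{i+1}=P_iZ_i\xi_i$. Here $Z_i=\Id$ for $i\notin I$, and the invertible matrices $P_i$ do not depend on $Z$. Let $\alpha=\alpha(m)$ be the constant of Lemma \ref{matrices} in Appendix \ref{appB}. By (\ref{convex}) and (\ref{scales}), that lemma applies whenever $|I|\geq T/2$ and $K$ is large. We average its conclusion over the conditioning, and use (\ref{tail}) and (\ref{free}). This gives
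\[
\E\dist(\be,\Sol)^2+o(1)\geq\alpha/2 .
\]
For $\eps=\min\{1,\,1/(20C_1),\,\sqrt\alpha/2\}$ and large $K$, this contradicts (\ref{upper}). The proof of Proposition \ref{key} is complete. \hfill$\Box$

\subsubsection*{Proof of Theorem \ref{main}}

We always have $d_v(q)\leq\dist_{H^1}(v,\R)$. The field $q$ belongs to $\G^r$ if and only if equality holds for all $v$ in a countable dense set. As $d_v$ is lower semicontinuous, $\G^r$ is a $G_\delta$ set. It remains to show that it contains every field $q_*$ given by Lemma \ref{persistence}. Assume, to the contrary, that $w\in\I(q_*)$ is not constant.

\medskip
\noindent\textbf{Step 1. Stagnation points.}
Let $b$ be a smooth divergence-free field supported in a small ball of $\ho$. There are $w_t\in\I(q_*+tb)$ with $w_t\to w$ in $H^1$ as $t\to0$. On the set $\{q_*=0\}$ we have $b\cdot\nabla w_t=0$ a.e.\ for $t\neq0$, and hence $b\cdot\nabla w=0$ a.e. We can choose $b$ equal to any constant vector near any given point. So $\nabla w=0$ a.e.\ on $\{q_*=0\}$.

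Since $\Omega$ is connected, there is therefore an $L^2$ Lebesgue point $z_0\in\Omega$ of $\nabla w$ with
\[
\nabla w(z_0)\neq0,\qquad q_*(z_0)\neq0,\qquad q_*(z_0)\cdot\nabla w(z_0)=0 .
\]
Near $z_0$ we use affine coordinates $(s,x)\in\R\times\R^m$ in which $z_0=0$, $q_*(0)=(1,0)$ and $dw(0)=dx_m$. Gradients are now taken in these coordinates, and the constants may depend on $q_*$, $w$ and $z_0$.

\medskip
\noindent\textbf{Step 2. A flow box.}
Let $\eps_1>0$ be small. Choose $0<\rho\leq\eps_1$ such that $\nabla w-(0,e_m)$ has $L^2$ norm at most $\eps_1\rho^{N/2}$ on $[-2\rho,2\rho]^N$. By Lemma \ref{persistence}, $q_*$ has an open neighborhood $\mathcal U$ in $\X^r$ such that each $q\in\mathcal U$ satisfies $\|q-q_*\|_{C^1}\leq\rho$ and has a first integral $w_q$ with
\begin{equation}\label{wq}
\int_{[-2\rho,2\rho]^N}|\nabla w_q-(0,e_m)|^2\leq4\eps_1^2\rho^N .
\end{equation}
Pick $q_0\in\mathcal U$ which is $C^\infty$ in $\Omega$. Let $\Phi_t$ be its flow and $a$ its component along the $s$ axis. Set
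\[
\Upsilon(x)=\Big(\int_0^{x_1}a(0,x_1',x_2,\dots,x_m)\,dx_1',\ x_2,\dots,x_m\Big),\qquad
\Psi(t,y)=\Phi_{\rho t}\big(0,\Upsilon^{-1}(\rho y)\big).
\]
We have $D\Upsilon=\Id+O(\rho)$ on $[-2\rho,2\rho]^m$, and $D\Psi=\rho(\Id+O(\rho))$ on $[-1,1]\times\overline Q$. So $\Psi$ is a smooth embedding of this box into $(-2\rho,2\rho)^N$, and $\partial_t\Psi=\rho\,q_0\circ\Psi$. Its Jacobian equals $\rho^N$ at $t=0$, because $\det D\Upsilon=a(0,\cdot)$. By incompressibility, it equals $\rho^N$ everywhere.

Let $\Sigma=\Psi(\{0\}\times Q)\subset\ho$. Consider the points $y\in Q$ such that the forward streamline of $q_0$ through $\Psi(0,y)$ comes back to $\overline\Sigma$, and does so first at a point of $\Sigma$. Call this point $\Psi(0,R(y))$. By transversality, these $y$ form an open set, on which $R$ is smooth. This set has full measure, by Poincar\'e's recurrence theorem and because the streamlines through the edge of $\Sigma$ fill a set of zero volume. The same holds backward in time. Finally, $R$ preserves the flux of $q_0$ through $\Sigma$, which is a multiple of $dy$. Thus $R$ is as in Proposition \ref{key}.

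\medskip
\noindent\textbf{Step 3. Perturbing the flow.}
Fix $\chi\in C_c^\infty((1/2,1))$ with $\int\chi=1$. For admissible fields $V$ and $V'$, let
\[
q=q_0+\rho^{-1}\,\Psi_*\big(0,\ \chi(t)V(y)+\chi(-t)V'(y)\big),
\]
where $\Psi_*$ is the push-forward of vector fields. The added field is smooth and compactly supported. It is divergence-free because $\Psi$ has a constant Jacobian. So $q\in\X^r$, and $q\in\mathcal U$ whenever the $C^r$ norms of $V$ and $V'$ are small enough. The return map of $q$ to $\Sigma$ is $F=(\exp V')\circ R\circ(\exp V)$.

In the part $|t|<1/2$ of the box we have $q=q_0$. There, $\rho^{-1}w_q\circ\Psi$ is a function $v(y)$ of $y$ alone. By (\ref{wq}) and the estimate of $D\Psi$, the function $v$ is $C\eps_1$-flat, with $C$ independent of $\eps_1$.

Let $y$ be in the domain of $F$. At the return time of $y$, the flow of $q$ maps each point $\Psi(t,y')$ near $\Psi(0,y)$ to a point $\Psi(t',F(y'))$ with $|t'|<1/2$. Hence (\ref{invariance}) gives $v\circ F=v$ a.e.

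The inequality $r<r_N$ is equivalent to $2r(r-1)<N-2=m-1$. If $\eps_1$ was chosen with $C\eps_1\leq\eps(m,r)$, we have contradicted Proposition \ref{key}. \hfill$\Box$

\subsubsection*{Proof of Theorem \ref{fronts}}

Since $r>1$, Theorems \ref{limit} and \ref{RZ} apply to $q$. In (\ref{formula}) only constants are admissible, and $\int_{\ho}q\cdot e=0$. This proves the first part.

For the second part, let $e=k/|k|$ with $k\in\Z^N\setminus\{0\}$. Suppose that a real function $\psi\in H^1(\TT^N)$ solves $q\cdot\nabla\psi=q\cdot e$. The real and imaginary parts of $\exp\big(2\pi i(k\cdot z-|k|\psi(z))\big)$ are then first integrals, so they are constant. This gives $\nabla\psi=e$, which is impossible for a periodic function. Theorem \ref{RZ} yields the conclusion. \hfill$\Box$

\subsubsection*{Proof of Theorem \ref{mixing}}

The statement on $D_e$ follows from the second part of Theorem \ref{RZ}. Let now $\psi\in H^1(\TT^N;\mathbb C)$ be an eigenfunction of $q\cdot\nabla$. Since this operator is skew-symmetric, $q\cdot\nabla\psi=i\lambda\psi$ with $\lambda\in\R$. Then $|\psi|$ is a first integral, so we may assume that $|\psi|=1$. It follows that $\nabla\psi=i\psi\,a$ for some real field $a\in L^2$.

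By (\ref{cq}) we have $q_j=\sum_k\partial_kB_{jk}$, where the matrix $B_{jk}=\partial_k\Delta^{-1}q_j-\partial_j\Delta^{-1}q_k$ is antisymmetric and of class $C^1$. An integration by parts, valid in $H^1$ by density, gives
\[
i\lambda=\int\overline\psi\,q\cdot\nabla\psi=-\sum_{j,k}\int B_{jk}\,\partial_k\overline\psi\,\partial_j\psi=-\sum_{j,k}\int B_{jk}\,a_ka_j=0 .
\]
So the real and imaginary parts of $\psi$ are first integrals, and $\psi$ is constant. We conclude by Theorem \ref{CKRZ}. \hfill$\Box$

\appendix
\section{A short orbit is not horizontally uniform}\label{appA}

A set of at most $\ell^{-(m-1)(1-\gamma)}$ points is too small to be evenly spread in $m-1$ directions at almost all scales between $1$ and $\ell$. We quantify this by summing entropy increments over the scales, a familiar device in dimension theory (see for instance \cite{HS}).

\begin{lem}\label{entropy}
Let $\gamma$, $\Lambda$ and $\varphi$ be as in the proof of Proposition \ref{key}. For any points $y_0,\dots,y_{n-1}\in Q$ with $1\leq n\leq\Lambda^{K(m-1)(1-\gamma)}$,
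\[
\sum_{k=1}^K\sum_{z\in\Z^m}\sum_{s=1}^{m-1}\Big|\sum_{i<n}\big(\varphi(\Lambda^ky_i-z)-\varphi(\Lambda^ky_i-z-e_s)\big)\Big|\geq\Lambda^{-m}Kn .
\]
\end{lem}

\begin{proof}
Let $Y=y_i$, with $i$ chosen uniformly. Let $X_k\in\Z^m$ be a random point with $\PP(X_k=z\mid Y)=\varphi(\Lambda^kY-z)$, and let $\mu_k$ be its law. The left side equals $n\sum_k\Delta_k$, where
\[
\Delta_k=\sum_{s=1}^{m-1}\|\mu_k-\mu_k(\cdot+e_s)\|_{\ell^1}.
\]
Let $\mathsf H$ denote the Shannon entropy, and let $\mathsf H_k=\mathsf H(\lfloor\Lambda^kY\rfloor)$. Then $\mathsf H_0=0$ and $\mathsf H_K\leq\log n$. Both $X_k-\lfloor\Lambda^kY\rfloor$ and $\lfloor X_k/\Lambda\rfloor-\lfloor\Lambda^{k-1}Y\rfloor$ take their values in $\{0,1\}^m$. Hence
\begin{equation}\label{ent1}
\mathsf H\big(X_k\mid\lfloor X_k/\Lambda\rfloor\big)=\mathsf H(X_k)-\mathsf H(\lfloor X_k/\Lambda\rfloor)\leq\mathsf H_k-\mathsf H_{k-1}+2m\log2 .
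\end{equation}

The left side of (\ref{ent1}) can only decrease if we also condition on the last coordinate of $X_k$. This conditioning divides $\Z^m$ into horizontal boxes of $\Lambda^{m-1}$ points. Let $\bar\mu_k$ be obtained by averaging $\mu_k$ on each box. Averaging in one direction at a time, we see that $\|\mu_k-\bar\mu_k\|_{\ell^1}\leq\Lambda\Delta_k$.

If $p$ is a probability on a box and $\bar p=\Lambda^{1-m}$, then
\[
(m-1)\log\Lambda-\mathsf H(p)=\sum p\log\frac p{\bar p}\leq\sum p\,\frac{p-\bar p}{\bar p}\leq\Lambda^{m-1}\|p-\bar p\|_{\ell^1}.
\]
We apply this to the conditional laws of $X_k$ on the boxes, and use (\ref{ent1}). We obtain
\[
(m-1)\log\Lambda-\Lambda^m\Delta_k\leq\mathsf H_k-\mathsf H_{k-1}+2m\log2 .
\]
Summing over $k$ and using (\ref{gamma}) gives
\[
\Lambda^m\sum_k\Delta_k\geq K\big(\gamma(m-1)\log\Lambda-2m\log2\big)\geq K .\qedhere
\]
\end{proof}

\section{Random linear equations have no almost constant solution}\label{appB}

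The next lemma is related to Furstenberg's theorem on products of random matrices \cite{Furst}. The difficulty here is that the initial vector may depend on all the matrices, and that the deterministic factors are arbitrary. The use of two opposite deformations in the proof is borrowed from Pfister's proof of the Mermin--Wagner theorem \cite{Pfister}. We keep the notation $\|\cdot\|$ and $\be$ of Step 5 above, and $|H|$ is the operator norm.

\begin{lem}\label{matrices}
For each $m\geq2$ there are $\alpha>0$ and $T_0$ with the following property. Let $T\geq T_0$, let $I\subseteq\{0,\dots,T-1\}$ satisfy $|I|\geq T/2$, and let $P_0,\dots,P_{T-1}$ be invertible matrices. Let $Z_i$, $i\in I$, be independent random elements of $SL(m,\R)$ with densities $\pi_i$, and set $Z_i=\Id$ for $i\notin I$. Let $\Gamma$ be an event, determined by $Z$, on which
\begin{equation}\label{hyp}
\pi_i(Z_ie^H)\,\pi_i(Z_ie^{-H})\geq e^{-2\alpha/T}\pi_i(Z_i)^2
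\end{equation}
for all $i\in I$ and all traceless $H$ with $|H|\leq1/T$. Let $\Sol(Z)\subset(\R^m)^T$ be the space of solutions of $\xi_{i+1}=P_iZ_i\xi_i$. Then
\[
\E\dist(\be,\Sol(Z))^2+\PP(\Gamma^c)\geq\alpha .
\]
\end{lem}

\begin{proof}
We will show that if $\Sol(Z)$ is usually close to $\be$, then it is usually close to $m+1$ linearly independent vectors. All constants depend only on $m$, and $\lambda$ is a real number with $|\lambda|\leq\lambda_*$, where $\lambda_*=\lambda_*(m)>0$ is small. Let $\xi(Z,x)$ be the solution with $\xi_0=x$. Let $\mathcal J(Z)$ be the $m$-dimensional Jacobian of the linear map $x\mapsto\xi(Z,x)$, for the norm $\|\cdot\|$. Set
\[
\bar a_i=\tfrac1T\#\{i'\in I:i'<i\},\qquad\be^\lambda=(e^{\lambda\bar a_i}e_m)_{i<T}.
\]

\emph{(a) A deformation of the matrices.} Fix $x$ and write $\xi=\xi(Z,x)$. Let $I'$ be the set of $i\in I$ with $|\xi_i-e_m|\leq1/2$. For $i\in I'$, define
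\[
\Pi_i\zeta=\frac{\zeta\cdot e_m}{\xi_i\cdot e_m}\,\xi_i,\qquad H_i=\frac{m\Pi_i-\Id}{m-1}.
\]
The matrix $\Pi_i$ is a projection of rank one. So $H_i$ is traceless, $H_i\xi_i=\xi_i$, and $|H_i|\leq7$. Set $H_i=0$ for $i\notin I'$, and
\[
Z_i^\lambda=Z_i\,e^{\lambda H_i/T},\qquad a_i=\tfrac1T\#\{i'\in I':i'<i\}.
\]
The matrix $H_i$ depends only on $x$ and on the $Z_{i'}$ with $i'<i$. By Fubini's theorem, for fixed $x$ the map $Z\mapsto Z^\lambda$ preserves the Haar measure of $SL(m,\R)^I$.

We claim that, if $\|\xi-\be\|\leq1$, then
\begin{equation}\label{deform}
\|\xi(Z^\lambda,x)-\be^\lambda\|\leq(1+C_0|\lambda|)\,\|\xi-\be\|,\qquad\mathcal J(Z^\lambda)\geq(1-C_0|\lambda|)\,\mathcal J(Z).
\end{equation}
Indeed, $\xi_i(Z^\lambda,x)=e^{\lambda a_i}\xi_i$, and $0\leq\bar a_i-a_i\leq4\|\xi-\be\|^2$ by Chebyshev's inequality. This gives the first bound.

For the second, let $\zeta=\xi(Z,x')$ and $\zeta^\lambda=\xi(Z^\lambda,x')$, where $x'\in\R^m$ is arbitrary. For $i\in I'$ we have
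\[
e^{\lambda H_i/T}=e^{-\lambda/((m-1)T)}(\Id+\kappa\Pi_i),\qquad\kappa=e^{\lambda m/((m-1)T)}-1=O(|\lambda|/T).
\]
By induction on $i$,
\[
\zeta_i^\lambda=e^{-\lambda a_i/(m-1)}(\zeta_i+t_i\xi_i).
\]
Here $t_0=0$, $t_{i+1}=t_i$ for $i\notin I'$, and
\[
t_{i+1}=(1+\kappa)t_i+\kappa\,\frac{\zeta_i\cdot e_m}{\xi_i\cdot e_m}\qquad\hbox{for }i\in I'.
\]
As $\xi_i\cdot e_m\geq1/2$ on $I'$, we get $|t_i|\leq C|\lambda|\,\|\zeta\|$ for all $i$. Since $\|\xi\|\leq2$, it follows that $\|\zeta^\lambda-\zeta\|\leq C|\lambda|\,\|\zeta\|$. So all the singular values of the linear map $\zeta\mapsto\zeta^\lambda$, from $\Sol(Z)$ onto $\Sol(Z^\lambda)$, are at least $1-C|\lambda|$. This proves (\ref{deform}).

\medskip
\emph{(b) Counting the solutions.} For $0<\rho\leq1$, let $\rho_\lambda=(1+C_0|\lambda|)\rho\leq2\rho$ and
\[
N_\lambda(Z)=\Big(1-\rho_\lambda^{-2}\dist(\be^\lambda,\Sol(Z))^2\Big)_+^{m/2}\in[0,1].
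\]
Let $\upsilon_m$ be the volume of the unit ball of $\R^m$. The ball of center $\be^\lambda$ and radius $\rho_\lambda$ meets $\Sol(Z)$ in a set of $m$-dimensional volume $\upsilon_m\rho_\lambda^mN_\lambda(Z)$. With $\pi(Z)=\prod_{i\in I}\pi_i(Z_i)$, we therefore have
\[
\E N_\lambda=\frac1{\upsilon_m\rho_\lambda^m}\iint\one\{\|\xi(Z,x)-\be^\lambda\|<\rho_\lambda\}\,\mathcal J(Z)\,\pi(Z)\,dZ\,dx .
\]
For each $x$, we substitute $Z^\lambda$ for $Z$ and use (\ref{deform}). With a constant $C_2$ which does not depend on $\rho$, this gives
\[
\E N_\lambda\geq\frac{1-C_2|\lambda|}{\upsilon_m\rho^m}\iint\one\{\|\xi(Z,x)-\be\|<\rho\}\,\mathcal J(Z)\,\pi(Z^\lambda)\,dZ\,dx .
\]
On $\Gamma$, the assumption (\ref{hyp}) yields
\[
\pi(Z^\lambda)+\pi(Z^{-\lambda})\geq2\sqrt{\pi(Z^\lambda)\pi(Z^{-\lambda})}\geq2e^{-\alpha}\pi(Z).
\]
We add the inequalities for $\lambda$ and $-\lambda$, and use $N_{-\lambda}\leq1$. We find
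\begin{equation}\label{count}
\E N_\lambda\geq2(1-C_2|\lambda|)\,e^{-\alpha}\,\E[N_0\one_\Gamma]-1 .
\end{equation}

\medskip
\emph{(c) Choice of the constants.} Fix $\lambda_0>0$ with $m\lambda_0\leq\lambda_*$ and $2C_2m\lambda_0\leq\frac1{2(m+1)}$. For a unit vector $(c_0,\dots,c_m)\in\R^{m+1}$, the assumption $|I|\geq T/2$ gives
\[
\Big\|\sum_{k=0}^mc_k\be^{k\lambda_0}\Big\|^2\geq\frac1T\sum_{0\leq i<T/2}\Big|\sum_{k=0}^mc_ke^{k\lambda_0i/T}\Big|^2 .
\]
As $T\to\infty$, the right side converges to $\int_0^{1/2}|\sum_kc_ke^{k\lambda_0t}|^2dt>0$, uniformly on the unit sphere. So we can fix $T_0$ and $\rho$, depending only on $m$, such that the left side exceeds $4(m+1)\rho^2$ for $T\geq T_0$.

No subspace of dimension $m$ can then be within $2\rho$ of all the vectors $\be^{k\lambda_0}$, $0\leq k\leq m$. Otherwise, a linear relation between their projections onto that subspace would give a unit vector $(c_k)$ with $\|\sum_kc_k\be^{k\lambda_0}\|\leq2\rho\sqrt{m+1}$. Hence, for every $Z$, one of the numbers $N_{k\lambda_0}(Z)$ vanishes. Consequently
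\begin{equation}\label{some}
\E N_{k\lambda_0}\leq1-\frac1{m+1}\qquad\hbox{for some }k\in\{0,\dots,m\}.
\end{equation}

Suppose finally that the conclusion of the lemma fails. Since $(1-t)_+^{m/2}\geq1-mt/2$ for $t\geq0$, we have $\E[N_0\one_\Gamma]\geq1-m\alpha/\rho^2$. By (\ref{count}), for all $0\leq k\leq m$,
\[
\E N_{k\lambda_0}\geq\Big(2-\frac1{2(m+1)}\Big)e^{-\alpha}\Big(1-\frac{m\alpha}{\rho^2}\Big)-1 .
\]
This contradicts (\ref{some}) if $\alpha=\alpha(m)$ is small enough.
\end{proof}

\end{document}
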